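% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\define\Z{\Bbb Z}
\define\Q{\Bbb Q}
\define\Map{\operatorname{Map}}
\define\Sym{\operatorname{Sym}}

\topmatter
\title
Units and the rational algebraic K-theory of $ku$
\endtitle
\date
\enddate
\abstract
We give a short proof of the theorem of Ausoni and Rognes that
$BBU_\otimes \to K(ku) \to K(\Z)$ is rationally a split fibration.
It uses no trace map, cyclic homology, calculus of functors or invariant
theory.  The relative homology of $BGL_n(\Z[u])$ is swept out by the
automorphisms $1-xuy$, where $x$ is a column and $y$ is a row, and a
$2\times2$ matrix identity turns these into the units $1-uyx$.
\endabstract
\endtopmatter

\document

\head
Introduction
\endhead

This paper concerns the rational homotopy type of $K(ku)$, where $ku$ is
connective complex $K$-theory.  Two maps relate it to more familiar spaces.
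Free modules of rank one give
$$
w \: BBU_\otimes = BSL_1(ku) \to BGL_1(ku) \to K(ku) \,,
$$
and the truncation $ku \to H\Z$ gives $\pi \: K(ku) \to K(\Z)$.  Since
$SL_1(\Z)$ is trivial, $w$ lifts canonically to the homotopy fiber $K(\pi)$
of $\pi$ over the class of $\Z$.  Ausoni and Rognes \cite{AR12, Thm.~0.1}
proved that these two maps account for all of $K(ku)$ rationally.

\proclaim{Theorem 0.1}
(a)
The maps
$$
BBU_\otimes @>w>> K(ku) @>\pi>> K(\Z)
$$
rationally form a homotopy fiber sequence, and this sequence splits.

(b)
The ranks of the groups $K_m(ku)$ are given by
$$
\sum_{m\ge0} \dim_\Q (K_m(ku)\otimes\Q) \, t^m
= 1 + \frac{t^3}{1-t^2} + \frac{t^5}{1-t^4}
= 1 + \frac{t^3+2t^5}{1-t^4} \,.
$$

(c)
The determinant defines a map
${\det}_\Q \: BGL_\infty(ku)^+ \to BGL_1(ku)_\Q$.  Its relative form
$K(\pi) \to (BBU_\otimes)_\Q$ is a rational homotopy inverse to $w$.
\endproclaim

The determinant shows at once that $w$ is rationally injective.  The
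difficulty is to see that $K(\pi)$ is no larger than $BBU_\otimes$.  In
\cite{AR12} this is done by counting.  Goodwillie's theorem \cite{Go86}
identifies $K(\pi)_\Q$ with relative negative cyclic homology, which is
then computed from Hochschild and de\,Rham homology.  The same ranks can be
read off from the calculation of $A(S^3)$ by Hsiang and Staffeldt
\cite{HS82}, which rests on invariant theory and on the stable homology of
$GL_n(\Z)$ with twisted coefficients.  They also follow from the results on
suspensions and tensor algebras in \cite{CCGH87} and \cite{LM12}, which use
the calculus of functors.

We use none of these results, and prove directly that $w$ is rationally
surjective onto $K(\pi)$.  Replace $ku$ by the graded ring $\Z[u]$, with
$|u|=2$.  A relative homology class of $BGL_n(\Z[u])$ is a sum of classes
that are homogeneous of positive degree in $u$.  By Euler's formula, each of
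these is obtained by setting $v=u$ in a class that is linear in a second,
noncommuting, variable~$v$.  A matrix that is linear in $v$ is a sum of
products $xvy$, with $x$ a column and $y$ a row.  This leads to a splitting
principle, Proposition~2.6: all relative classes come from the
automorphisms $1-xuy$.  In $K$-theory, Sylvester's identity
$[1-ab]=[1-ba]$ replaces these by the $1\times1$ matrices $1-uyx$.

Apart from the foundations listed in Subsection~1.2, the tools are the Serre
and bar spectral sequences and the Milnor--Moore theorem.  No differential
has to be computed.  Borel's calculation of $K_*(\Z)\otimes\Q$ enters only
in part~(b).

In Section~1 we choose models for $ku$ and define the determinant.
Section~2 proves the splitting principle.  In Section~3 we deduce
Theorem~0.1, and recover the calculation of $K(KU)_\Q$ from
\cite{AR12, Thm.~0.2} as Corollary~3.6.

\subhead Acknowledgments \endsubhead
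The models and the determinant in Section~1 are adapted from \cite{AR12},
where Dundas is credited with pointing out the simplicial determinant.  The
closest precedent for Section~2 is the work of Lindenstrauss and McCarthy
\cite{LM12}.  Following Waldhausen, they map into the $K$-theory of a tensor
algebra by automorphisms $(1-m)^{-1}$, and they study this map by adjoining
free variables and passing to linear terms.  They evaluate those terms by
the Dundas--McCarthy theorem and conclude by analytic continuation.  Here
Sylvester's identity and Euler's formula take over these two roles.  The
relation between additivity and cyclic invariance is central to the work of
Harpaz, Nikolaus and Saunier \cite{HNS24}, which builds on ideas of Kaledin.
The proof of Lemma~2.4 is the cross-effect argument of Eilenberg and
Mac\,Lane \cite{EM54}.

\head
\S1. Models and determinants
\endhead

\subhead 1.1. Conventions \endsubhead
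All homology has rational coefficients, and $\Sym$ denotes the free graded
commutative algebra.  We use the Milnor--Moore theorem \cite{MM65, App.} in
the following form.  The homology of a connected loop space $X$ is generated
as an algebra by the Hurewicz image, and
$H_*(X) \cong \Sym(\pi_*X\otimes\Q)$ if $X$ is an infinite loop space.

A graded ring is viewed as a differential graded ring with zero
differential, hence as an $S$-algebra.  Modules are right modules, and
tensor products and mapping spaces are derived.  A {\it family} of modules
over a space $X$ is a functor from the $\infty$-groupoid $X$ to the
$\infty$-category of modules.  Equations between maps of families are
understood in the homotopy category of such functors, which is additive.

\subhead 1.2. Algebraic $K$-theory \endsubhead
Let $A$ be a connective $S$-algebra with $\pi_0A=\Z$.  The space $BGL_n(A)$
classifies free $A$-modules of rank~$n$, and $SL_1(A)$ is the identity
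component of $GL_1(A)$.  We need three standard facts.

(K1) A family $M$ of perfect $A$-modules over $X$ has a class $[M]$ in the
abelian group $[X,K(A)]$.  This class is natural in $X$ and additive in
cofiber sequences.  It is given by the $1$-simplices of the
$S_\bullet$-construction \cite{Wa85, \S1.3}, and the $2$-simplices give the
additivity.

(K2) There is a natural equivalence
$K(A) \simeq \Z\times BGL_\infty(A)^+$ \cite{EKMM97, VI.7.1}.  Under it, the
class of the tautological family over $BGL_n(A)$ is the usual map to
$\{n\}\times BGL_\infty(A)^+$.  For $n=1$ this map, or its restriction to
$BSL_1(A)$, is called $w$.

(K3) If $A\to A'$ is an isomorphism on $\pi_0$ and on $\pi_*\otimes\Q$, then
$K(A)\to K(A')$ is a rational equivalence \cite{Wa78, 2.2}.  Indeed, the
fibers of $BGL_n(A)$ and $BGL_n(A')$ over $BGL_n(\Z)$ are simply connected
and rationally equivalent, so the total spaces have the same homology.

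\subhead 1.3. Rational models \endsubhead
Let $R=\Z[u]$ with $|u|=2$, and let $T=\bigvee_{k\ge0}S^{2k}$ be the free
$S$-algebra on $S^2$.  Let $C=\Z[K(\Z,2)]$ be the group ring of a simplicial
abelian group of type $K(\Z,2)$.  It is a commutative simplicial ring.  We
have maps of $S$-algebras
$$
R \leftarrow T \to ku
\qquad\text{and}\qquad
ku \leftarrow S[K(\Z,2)] \to HC \,. \tag 1.4
$$
The first two send the generator to $u$ and to the Bott class.  The third is
adjoint to the inclusion of line bundles $K(\Z,2)\to GL_1(ku)$, and the
fourth is linearization.  All these rings have $\pi_0=\Z$ and rational
homotopy a polynomial ring on a class of degree~$2$, and each map is
rationally nonzero on $\pi_2$.  So all four maps induce rational
equivalences on $BSL_1$ and, by (K3), on $K$.  These equivalences commute
with $w$ and with the maps to $K(\Z)$.

\proclaim{Lemma 1.5}
The determinant over $C$ induces a map
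${\det}_\Q \: BGL_\infty(ku)^+ \to BGL_1(ku)_\Q$ whose restriction to
$BGL_1(ku)$ is homotopic to the rationalization map.
\endproclaim

\demo{Proof}
The simplicial monoid $GL_n(C)$ consists of the components of $M_n(C)$ that
lie over $GL_n(\Z)$.  The degreewise determinant is a monoid map
$GL_n(C)\to GL_1(C)$, compatible with stabilization and equal to the
identity for $n=1$.  The induced map $BGL_\infty(C)\to BGL_1(C)$ extends
over the plus construction, because its target has abelian fundamental
group.  Define ${\det}_\Q$ as the composite
$$
BGL_\infty(ku)^+ \to BGL_\infty(ku)^+_\Q \simeq BGL_\infty(C)^+_\Q
\to BGL_1(C)_\Q \simeq BGL_1(ku)_\Q \,,
$$
with the equivalences coming from~(1.4).  The claim follows from the
naturality of~$w$.
\qed
\enddemo

\head
\S2. A splitting principle
\endhead

\subhead 2.1. Columns and rows \endsubhead
Fix $n\ge1$ and $m\ge1$, and put $B=BGL_n(R)$.  Let $Y\to B$ be the
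fibration whose fiber over a module $P$ is
$$
Y_P = \Map_R(\Sigma^{-1}R,P) \times \Map_R(P,\Sigma R) \,.
$$
Both factors are connected infinite loop spaces with homotopy groups
$\Sigma R^n$, which we think of as columns and rows, respectively.  Write
$(P,x,y)$ for a point of $Y$.  The composite
$$
xuy \: P @>y>> \Sigma R @>u>> \Sigma^{-1}R @>x>> P
$$
is an endomorphism of the family $P$ over $Y$.  It is null-homotopic at each
point, since $Y_P$ is connected.  Hence $1-xuy$ is an automorphism of this
family.  Taking it as monodromy gives a family over $S^1\times Y$,
classified by a map $f \: S^1\times Y\to B$.  We shall study the
homomorphism
$$
\sigma \: H_{m-1}(Y)\to H_m(B) \,, \qquad
\sigma(z)=f_*([S^1]\times z) \,.
$$

\subhead 2.2. Free variables \endsubhead
Let $R_r=\Z\langle u,v_1,\dots,v_r\rangle$ be the free associative ring on
generators of degree~$2$, and put $B_r=BGL_n(R_r)$.  As an $R$-bimodule
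$R_r=R\oplus J_r$, where $J_r$ is the ideal generated by the $v_i$.  Setting
the $v_i$ equal to zero gives a map $B_r\to B$ with a section.  Its homotopy
fiber $F_P$ over $P$ is connected, and is pointed by $P\otimes_RR_r$.

The loop space $\Omega F_P$ is the space of automorphisms of
$P\otimes_RR_r$ that reduce to the identity of $P$.  These are the maps
$1-j$, with $j$ in the connected space $\Map_R(P,P\otimes_RJ_r)$.  We use
$j\mapsto 1-j$ to identify this mapping space with $\Omega F_P$, naturally
in $P$.  Under addition it is an infinite loop space, and a basis of $P$
identifies its homotopy groups with $M_n(J_r)$.  We therefore have an
isomorphism of vector spaces, a bar spectral sequence and a Serre spectral
sequence
$$
\gathered
H_*(\Omega F_P) \cong \Sym(M_n(J_r)\otimes\Q) \,, \\
E^1_{k,*} = \widetilde H_*(\Omega F_P)^{\otimes k}
  \Longrightarrow H_*(F_P) \,, \\
E^2_{**} = H_*(B;H_*(F_P)) \Longrightarrow H_*(B_r) \,.
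\endgathered \tag 2.3
$$
The last has local coefficients.  All three are natural for ring maps that
fix $u$ and act linearly on the $v_i$.

The group $M_n(J_r)$ has a basis consisting of the matrices with a single
nonzero entry, equal to a word in the generators that involves some $v_i$.
Products and tensor products of these give a basis of the bar $E^1$-term,
whose elements we call monomials.  There are finitely many in each total
degree.

When $r=1$ we write $v=v_1$.  For $t\in\Z$, let $\psi_t$ be the endomorphism
of $H_m(B_1)$ induced by $u\mapsto u$, $v\mapsto tv$.

\proclaim{Lemma 2.4}
The operator $\psi_t$ is a polynomial $\sum_k t^ke_k$ in $t$, with
coefficients $e_k$ in the endomorphism ring of $H_m(B_1)$.  These satisfy
$\psi_te_k=t^ke_k$.
\endproclaim

\demo{Proof}
Choose $r>m$.  Let $\epsilon_i$ be the endomorphism of $R_{r+1}$ that kills
$v_i$ and fixes the other generators.  The $\epsilon_i$ are commuting
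idempotents, so
$$
\delta=(1-\epsilon_{1*})\cdots(1-\epsilon_{r*})
$$
is an idempotent operator on the spectral sequences~(2.3) for $R_{r+1}$.  It
kills each monomial that omits one of $v_1,\dots,v_r$, and hence each
monomial of total degree at most~$m$.  An idempotent that vanishes on the
quotients of a finite filtration is nilpotent, hence zero.  So $\delta$
vanishes on $H_q(F_P)$ for $q\le m$, and then, for the same reason, on
$H_m(B_{r+1})$.

Precompose $\delta$ with the map induced by
$v\mapsto v_1+\dots+v_r+tv_{r+1}$, and postcompose with the map induced by
sending every $v_i$ to $v$.  We obtain
$$
\sum_{j=0}^r(-1)^j\binom rj \psi_{t+r-j}=0
$$
for all $t$.  A function from $\Z$ to a $\Q$-vector space with vanishing
$r$-th difference is a polynomial.  The last claim follows by comparing
coefficients of $s^k$ in $\psi_t\psi_s=\psi_{ts}$.
\qed
\enddemo

We now repeat the construction of Subsection~2.1 with $v$ in place of $u$.
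The composite
$$
xvy \: P @>y>> \Sigma R @>v>> \Sigma^{-1}J_1 @>x\otimes1>> P\otimes_RJ_1
$$
defines maps $\mu \: Y_P\to\Omega F_P$, given by $\mu(x,y)=1-xvy$ and
natural in $P$.  Their adjoints form a map of pairs
$$
f_1 \: (S^1\times Y,Y)\to(B_1,B)
$$
over $B$.  Define $\sigma_1 \: H_{m-1}(Y)\to H_m(B_1)$ by
$\sigma_1(z)=f_{1*}([S^1]\times z)$.

\proclaim{Lemma 2.5}
The image of $\sigma_1$ contains the image of $e_1$.
\endproclaim

\demo{Proof}
We single out the terms that are linear in each of $x$ and $y$ by scaling
these variables by different primes.  Let $\psi$ act on $Y$ by
$(P,x,y)\mapsto(P,2x,3y)$, and on $B_1$ by $v\mapsto6v$.  We have
$(2x)v(3y)=x(6v)y$ as maps of families over $Y$.  So $\mu$, and hence the
map of pairs $f_1$, commutes with $\psi$ up to homotopy over~$B$.

For a vector space $V$ on which $\psi$ satisfies a nonzero polynomial, let
$V^{lin}$ be the generalized eigenspace for the eigenvalue~$6$.  This is a
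natural direct summand, so it is an exact functor of $V$.  It is defined for
all the homology groups below, because $\psi$ covers the identity of $B$ and
the fibers have homology of finite type.

First consider the fibers.  Writing $R_\Q=R\otimes\Q$, we have
$$
H_*(Y_P)=\Sym(\Sigma R_\Q^n)\otimes\Sym(\Sigma R_\Q^n) \,,
$$
and $\psi$ acts on $\Sym^i\otimes\Sym^j$ by $2^i3^j$.  In the bar spectral
sequence, $\psi$ multiplies a monomial with $k$ letters $v$ by $6^k$.
Therefore
$$
H_*(Y_P)^{lin}=\Sigma R_\Q^n\otimes_\Q\Sigma R_\Q^n
\qquad\text{and}\qquad
H_*(\Omega F_P)^{lin}=M_n(RvR)\otimes\Q \,.
$$
Composition is bilinear, so $\mu$ factors through the smash product of the
two factors of $Y_P$.  It thus takes the cross product of the Hurewicz
images of a column $x$ and a row $y$ to the Hurewicz image of $\pm xvy$.  In
particular, the column with $u^a$ in place $i$ and the row with $u^b$ in
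place $j$ give the matrix with $\pm u^avu^b$ in place $(i,j)$.  Up to signs
this is a bijection of bases, so $\mu_*$ is an isomorphism on linear parts.

The linear part of the bar spectral sequence lies in the column $k=1$, since
every tensor factor contains a letter $v$.  Hence the homology suspension
$H_*(\Omega F_P)^{lin}\to H_{*+1}(F_P)^{lin}$ is also an isomorphism.
Composing the two, we see that $f_1$ induces an isomorphism
$$
H_*(S^1\times Y_P,Y_P)^{lin} \cong H_*(F_P,*)^{lin}
$$
for each $P$.  It follows that $f_1$ is an isomorphism on the linear parts
of the relative Serre spectral sequences over $B$, from $E^2$ on.  It
therefore gives an isomorphism
$$
H_{m-1}(Y)^{lin} \cong H_m(S^1\times Y,Y)^{lin}
\to H_m(B_1,B)^{lin} \,.
$$
Finally, $\psi$ is the identity on $H_*(B)$, so
$H_m(B_1)^{lin}\cong H_m(B_1,B)^{lin}$.  Thus $\sigma_1$ maps
$H_{m-1}(Y)^{lin}$ onto $H_m(B_1)^{lin}$, which contains the image of $e_1$
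by Lemma~2.4.
\qed
\enddemo

\proclaim{Proposition 2.6}
The image of $\sigma \: H_{m-1}(Y)\to H_m(BGL_n(R))$ contains the kernel of
$H_m(BGL_n(R))\to H_m(BGL_n(\Z))$.
\endproclaim

\demo{Proof}
Let $\phi_t$ be the endomorphism of $H_m(B)$ induced by $u\mapsto tu$.  Let
$$
H_m(B) @>\Delta>> H_m(B_1) @>\nabla>> H_m(B)
$$
be induced by $u\mapsto u+v$ and by $u,v\mapsto u$, respectively.  Then
$\nabla\sigma_1=\sigma$ and
$$
\phi_{1+t}=\nabla\psi_t\Delta \,. \tag 2.7
$$
By Lemma~2.4, $\phi_t$ is a polynomial $\sum_kt^kp_k$.  Since
$\phi_s\phi_t=\phi_{st}$ and $\phi_1=1$, the $p_k$ are orthogonal
idempotents with sum~$1$.  The coefficient of $t$ in~(2.7) is Euler's
formula
$$
\sum_k k\,p_k=\nabla e_1\Delta \,.
$$
By Lemma~2.5, the image of the right hand side lies in the image of
$\sigma$.  The image of the left hand side is the kernel of $p_0=\phi_0$,
and $\phi_0$ factors through $H_m(BGL_n(\Z))$.
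\qed
\enddemo

\head
\S3. Units
\endhead

\subhead 3.1. Classes of automorphisms \endsubhead
Let $M$ be a family of perfect $R$-modules over $X$.  An automorphism $g$ of
$M$ is the monodromy of a family $M_g$ over $S^1\times X$.  In view of the
split exact sequence
$$
0\to[X,\Omega K(R)]\to[S^1\times X,K(R)]\to[X,K(R)]\to0 \,,
$$
the difference $[M_g]-[M_1]$ defines a class $[g]\in[X,\Omega K(R)]$.

Composition of automorphisms corresponds to concatenation of loops, so
$[gg']=[g]+[g']$.  By (K1), the class of a triangular automorphism of a
direct sum is the sum of the classes of its diagonal entries, and
$[\Sigma^{-1}g]=-[g]$.  A map $h \: X\to SL_1(R)$ is an automorphism of the
constant family $R$, and $[h]=\Omega w\circ h$ by (K2).

\proclaim{Lemma 3.2}
Let $a \: N\to M$ and $b \: M\to N$ be maps of families of perfect modules,
with $1-ab$ and $1-ba$ invertible.  Then $[1-ab]=[1-ba]$.
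\endproclaim

\demo{Proof}
Take classes on both sides of the following identity of automorphisms of
$M\oplus N$:
$$
\pmatrix 1&a\\0&1\endpmatrix \pmatrix 1-ab&0\\b&1\endpmatrix
=\pmatrix 1&0\\b&1\endpmatrix \pmatrix 1&a\\0&1-ba\endpmatrix \,. \qed
$$
\enddemo

\proclaim{Theorem 3.3}
For each $m\ge1$ the sequence
$$
\pi_mBSL_1(R)\otimes\Q @>w>> K_m(R)\otimes\Q @>\pi>> K_m(\Z)\otimes\Q
$$
is exact.
\endproclaim

\demo{Proof}
The composite is zero.  Let $\lambda$ be a linear form on $K_m(R)\otimes\Q$
that vanishes on the image of $w$.  We must show that it vanishes on the
kernel of $\pi$.

The rational cohomology of a spectrum is dual to its rational homotopy, so
$\lambda$ is induced by an infinite loop map $\lambda \: K(R)\to K(\Q,m)$.
The loop map
$$
\Omega(\lambda w) \: SL_1(R)\to K(\Q,m-1)
$$
has connected source and is zero on homotopy groups.  By the Milnor--Moore
theorem it is zero on reduced homology, and so it is null-homotopic.

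Fix $n$, and apply Lemma~3.2 over $Y$ with $a=x \: \Sigma^{-1}R\to P$ and
$b=uy \: P\to\Sigma^{-1}R$.  The endomorphism $1-uyx$ of the constant family
$\Sigma^{-1}R$ is homotopic to the identity at each point.  It therefore has
the form $\Sigma^{-1}h$ for a map $h \: Y\to SL_1(R)$, and
$$
[1-xuy]=[1-uyx]=-[h]=-\Omega w\circ h \,.
$$
Hence $\Omega\lambda\circ[1-xuy]=0$.  By the definition of $[1-xuy]$, this
says that the cohomology class
$$
S^1\times Y @>f>> BGL_n(R) \to K(R) @>\lambda>> K(\Q,m)
$$
is pulled back from $Y$.  Such a class vanishes on every $[S^1]\times z$.
So the restriction of $\lambda$ to $BGL_n(R)$ vanishes on the image of
$\sigma$, and by Proposition~2.6 on the kernel of
$H_m(BGL_n(R))\to H_m(BGL_n(\Z))$.

Being additive, $\lambda$ is invariant under translation between the
components of $K(R)$.  We may therefore pass to the colimit over $n$,
using~(K2), and find that $\lambda$ vanishes on the kernel of
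$$
H_m(BGL_\infty(R)^+)\to H_m(BGL_\infty(\Z)^+) \,.
$$
This kernel contains the Hurewicz image of the kernel of $\pi$.
\qed
\enddemo

\demo{Proof of Theorem 0.1}
(a)
The composite $K(S)\to K(ku)\to K(\Z)$ is a rational equivalence by~(K3).
So $\pi$ has a rational section, and $\pi_*K(\pi)\otimes\Q$ is the kernel of
$K_*(ku)\otimes\Q\to K_*(\Z)\otimes\Q$.  By Theorem~3.3 and~(1.4), $w$ maps
$\pi_*BBU_\otimes\otimes\Q$ onto this kernel.  By Lemma~1.5 it does so
injectively.  Thus $w \: BBU_\otimes\to K(\pi)$ is a rational equivalence.

(b)
The group $\pi_mBBU_\otimes$ is $\Z$ for $m=3,5,7,\dots$, and is zero
otherwise.  By Borel \cite{Bo74}, $K_m(\Z)$ has rank one for $m=0$ and for
$m=5,9,13,\dots$, and rank zero otherwise.  By~(a), these ranks add.

(c)
The map ${\det}_\Q$ was constructed in Lemma~1.5.  Since $BGL_1(\Z)$ is
rationally contractible, $BGL_1(ku)_\Q\simeq(BBU_\otimes)_\Q$, and the
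relative form of ${\det}_\Q$ is its restriction to $K(\pi)$.  By that lemma
it is rationally a left inverse to $w$, and by~(a) it is then an inverse.
\qed
\enddemo

\remark{Remark 3.4}
The argument works for $|u|=2d$ and any $d\ge1$.  One gives the $v_i$
degree~$2d$, lets $y$ map to $\Sigma^{2d-1}R$, takes $C=\Z[K(\Z,2d)]$, and
compares all models with the free $S$-algebra on $S^{2d}$.  One may also
localize the ground rings at a prime.  Hence $BSL_1(A)$ is rationally the
fiber of $K(A)\to K(\pi_0A)$ also for $A=ko$ and for the Adams summand
$A=\ell$, as in \cite{AR12, Thm.~4.8(b)}.
\endremark

\subhead 3.5. The periodic case \endsubhead
Blumberg and Mandell \cite{BM08} proved that there is a cofiber sequence of
connective $K$-theory spectra
$$
K(\Z) @>\tau>> K(ku) \to K(KU) \,,
$$
where $\tau$ is induced by restriction of scalars along $ku\to H\Z$.

\proclaim{Corollary 3.6}
The fiber sequence of infinite loop spaces $K(ku)\to K(KU)\to BK(\Z)$ splits
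rationally.  The ranks of the groups $K_m(KU)$ have generating function
$1+t+(t^3+2t^5+t^6)/(1-t^4)$.
\endproclaim

\demo{Proof}
The composite $\tau\pi$ is induced by the functor that sends $M$ to the
cofiber of $u \: \Sigma^2M\to M$.  By the additivity theorem
\cite{Wa85, \S1.4} it acts on homotopy groups as $1-(-1)^2=0$.  Since $\pi$
is rationally surjective, $\tau$ is rationally null.  The ranks now follow
from Theorem~0.1(b) and Borel's theorem.
\qed
\enddemo

\Refs
\widestnumber\key{EKMM97}

\ref \key AR12 \by Ch. Ausoni and J. Rognes
\paper Rational algebraic $K$-theory of topological $K$-theory
\jour Geom. Topol. \vol 16 \yr 2012 \pages 2037--2065
\finalinfo Numbering as in arXiv:0708.2160 (August 2007)
\endref

\ref \key BM08 \by A. J. Blumberg and M. A. Mandell
\paper The localization sequence for the algebraic $K$-theory of
topological $K$-theory
\jour Acta Math. \vol 200 \yr 2008 \pages 155--179
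\endref

\ref \key Bo74 \by A. Borel
\paper Stable real cohomology of arithmetic groups
\jour Ann. Sci. \'Ecole Norm. Sup. (4) \vol 7 \yr 1974 \pages 235--272
\endref

\ref \key CCGH87
\by G. Carlsson, R. L. Cohen, T. Goodwillie and W.-C. Hsiang
\paper The free loop space and the algebraic $K$-theory of spaces
\jour $K$-Theory \vol 1 \yr 1987 \pages 53--82
\endref

\ref \key EM54 \by S. Eilenberg and S. Mac\,Lane
\paper On the groups $H(\Pi,n)$, II
\jour Ann. of Math. \vol 60 \yr 1954 \pages 49--139
\endref

\ref \key EKMM97
\by A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May
\book Rings, modules, and algebras in stable homotopy theory
\bookinfo Math. Surveys Monogr. 47 \publ Amer. Math. Soc. \yr 1997
\endref

\ref \key Go86 \by T. G. Goodwillie
\paper Relative algebraic $K$-theory and cyclic homology
\jour Ann. of Math. \vol 124 \yr 1986 \pages 347--402
\endref

\ref \key HNS24 \by Y. Harpaz, T. Nikolaus and V. Saunier
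\paper Trace methods for stable categories I: The linear approximation of
algebraic $K$-theory
\paperinfo arXiv:2411.04743 \yr 2024
\endref

\ref \key HS82 \by W.-C. Hsiang and R. E. Staffeldt
\paper A model for computing rational algebraic $K$-theory of simply
connected spaces
\jour Invent. Math. \vol 68 \yr 1982 \pages 227--239
\endref

\ref \key LM12 \by A. Lindenstrauss and R. McCarthy
\paper On the algebraic $K$-theory of formal power series
\jour J. $K$-Theory \vol 10 \yr 2012 \pages 165--189
\finalinfo arXiv:1010.6040
\endref

\ref \key MM65 \by J. W. Milnor and J. C. Moore
\paper On the structure of Hopf algebras
\jour Ann. of Math. \vol 81 \yr 1965 \pages 211--264
\endref

\ref \key Wa78 \by F. Waldhausen
\paper Algebraic $K$-theory of topological spaces, I
\inbook Proc. Sympos. Pure Math. 32, Part 1
\publ Amer. Math. Soc. \yr 1978 \pages 35--60
\endref

\ref \key Wa85 \by F. Waldhausen
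\paper Algebraic $K$-theory of spaces
\inbook Lecture Notes in Math. 1126
\publ Springer \yr 1985 \pages 318--419
\endref

\endRefs

\enddocument
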